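\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Permuted powers of a Haar unitary]{A short proof of Popa's theorem on permuted powers of a Haar unitary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of A. Mandarino, T. Linowski and K. \.{Z}yczkowski, M. Popa gave conditions on entry permutations $\tau_1,\dots,\tau_P$ under which the permuted powers $(U_N^n)^{\tau_a}$ of a Haar unitary matrix $U_N$ are asymptotically free circular and free from $U_N$. We give a short proof of this theorem, under the same hypotheses and without Weingarten calculus. It consists of inverting one asymptotically triangular linear system and of one counting induction.
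\end{abstract}

\maketitle

\section{Introduction}

Rearranging the entries of a random matrix can change its limit distribution and can make it asymptotically free from the original matrix. This has been studied for the transpose in \cite{mp-transpose}, for partial transposes of Wishart matrices in \cite{aubrun}, and for general entry permutations of Gaussian and of Haar unitary matrices in \cite{popa-gaussian} and \cite{mps}. The work \cite{mlz} on bipartite quantum gates raised the question whether a Haar unitary $U$ and the images of $U,U^2,\dots,U^M$ under the ``mixing map'' are asymptotically free. Popa \cite[Theorem 4.3]{popa} showed that they are, as a special case of a theorem on families of entry permutations. That theorem is the subject of this note.

The proof in \cite{popa}, the only one we know of, writes each entry of $U^n$ as a sum of products of $n$ entries of $U$ and applies the Weingarten formula of \cite{cs}. The resulting sum runs over pairs of pairings of all these entries, and twelve auxiliary statements determine how the pairings interact with the strings of entries that form the powers. Here the powers are never expanded. Their joint law is invariant under unitary conjugation, so a mixed moment of $r$ permuted powers is a sum over a single permutation of $r$ points, whatever the exponents are. We normalize each summand according to the number of cycles on which the exponents add up to zero. It then becomes the product of a bounded coefficient and a normalized count that tends to $0$ or $1$.

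Several ingredients come from earlier work. The coefficients of the expansion are the matricial cumulants of \cite{cc} and \cite{gabriel}, whose relation to free cumulants goes back to \cite{collins}; a treatment based on Schur--Weyl duality is in \cite[Section 5.2]{cdg}. Conjugation invariance was used for the special case of partial transposes in \cite{mp-partial} and \cite{np}. Counting index pairs one at a time is the method of \cite[Lemma 3.2]{mps} and \cite[Section 3]{popa}, and the backward ordering in Case 1 of Lemma \ref{lemma:count} is adapted from \cite[Lemma 3.7]{popa}. What we add is the normalization just described and the induction in Lemma \ref{lemma:count}. Only the textbook facts listed in Section \ref{review} are used without proof.

The rest of the paper has four sections. Section 2 recalls those facts, states the hypotheses and derives the expansion (\ref{expansion}). Section 3 estimates its two factors, first the coefficient and then the count. Section 4 states the theorem and deduces it. Section 5 checks the hypotheses for partial transposes and for the mixing map.

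\section{Background and notation}

\subsection{Review of Schur--Weyl duality and free cumulants}\label{review}
We write $[r]=\{1,\dots,r\}$. For $\pi,\rho$ in the symmetric group $S_r$, let $\#\pi$ be the number of cycles of $\pi$, and let $d(\pi,\rho)=r-\#(\pi\rho^{-1})$, which is the least number of transpositions with product $\pi\rho^{-1}$. Multiplication by a transposition either merges two cycles or splits one cycle in two. The non-crossing partitions $NC(r)$, ordered by refinement, are viewed as elements of $S_r$ by turning each block into an increasing cycle. We use three standard facts.

\begin{enumerate}
\item[(F1)] (Schur--Weyl duality; see \cite[Section 2]{cs}.) An operator on $(\mathbb{C}^N)^{\otimes r}$ that commutes with $V^{\otimes r}$ for every unitary $V$ is a linear combination of the $r!$ operators permuting the tensor factors.

\item[(F2)] (\cite{biane}; \cite[Lecture 23]{ns}.) Let $\rho\in NC(r)$ and $\pi\in S_r$. Then $\#\pi-\#\rho\le d(\pi,\rho)$, with equality if and only if $\pi\in NC(r)$ and $\pi\le\rho$.

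\item[(F3)] (\cite[Lecture 11]{ns}.) In a non-commutative probability space with state $\varphi$, let $\kappa_\pi$ be the product of the free cumulants over the blocks of $\pi$. For $\rho\in NC(r)$,
\[
\prod_{C\text{ block of }\rho}\varphi\Big(\prod_{t\in C}x_t\Big)
=\sum_{\pi\in NC(r),\ \pi\le\rho}\kappa_\pi(x_1,\dots,x_r).
\]
Mixed cumulants of elements of free subalgebras vanish.
\end{enumerate}

An element $c$ is \emph{circular of variance $1$} if its only non-zero $*$-cumulants are $\kappa_2(c,c^*)=\kappa_2(c^*,c)=1$. Throughout, $u$ is a \emph{Haar unitary element}, that is, a unitary with $\varphi(u^n)=0$ for all $n\ne0$.

\subsection{Notations}\label{notations}
The dimension $N$ tends to infinity along any infinite set of positive integers, and is often omitted from the notation. Let $U=U_N$ be an $N\times N$ Haar unitary matrix and let $\tr=\frac1N\Tr$. For a permutation $\sigma$ of $[N]^2$, put $[A^\sigma]_{i,j}=[A]_{\sigma(i,j)}$. If $\top(i,j)=(j,i)$, then $(A^\sigma)^*=(A^*)^{\top\sigma\top}$.

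Fix sequences $\tau_a=\tau_{a,N}$, $a\in[P]$, of permutations of $[N]^2$ that satisfy the two hypotheses of \cite[Theorem 4.3]{popa}. With $\pr_1,\pr_2$ the coordinate projections, these are: for each $a$,
\begin{equation}\label{C1}
\max_{i,j\in[N]}\sum_{\alpha=1,2}
\big|\big\{\nu\in[N]: i\in\{\pr_\alpha\tau_a(\nu,j),\pr_\alpha\tau_a(j,\nu)\}\big\}\big|=o(N),
\end{equation}
and for $a\ne b$,
\begin{equation}\label{C2}
\big|\big\{(i,j,\nu)\in[N]^3:
\tau_a(i,j)\in\{\tau_b(i,\nu),\tau_b(\nu,j)\}\big\}\big|=o(N^2).
\end{equation}
Condition (\ref{C1}) says that \emph{prescribing one coordinate of a pair and one coordinate of its image leaves $o(N)$ possible pairs}, uniformly in the prescribed values. It therefore holds for $\top\tau_a\top$ as well.

A \emph{letter} is one of the following formal symbols, which also stands for the corresponding matrix:
\begin{itemize}
\item a \emph{plain} letter $U^n$, with $n\in\mathbb{Z}$;
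\item a \emph{permuted} letter $(U^n)^{\tau_a}$ or $[(U^n)^{\tau_a}]^*=(U^{-n})^{\top\tau_a\top}$, with $n\ge1$ and $a\in[P]$.
\end{itemize}
Consider a word $X_1\cdots X_r$ and write $X_t=(U^{n_t})^{\sigma_t}$, where $\sigma_t$ is the identity if $X_t$ is plain. A cycle $C$ of $\pi\in S_r$ is \emph{balanced} if $n(C):=\sum_{t\in C}n_t$ is zero. Let $z(\pi)$ be the number of balanced cycles of $\pi$, and call $\pi$ \emph{balanced} if $z(\pi)=\#\pi$.

For every unitary $V$, the matrices $VUV^*$ and $U$ have the same law. So (F1) applies to $\E(U^{n_1}\otimes\dots\otimes U^{n_r})$ and provides numbers $c_N(\pi)$ such that, for all indices $k_t,l_t\in[N]$,
\begin{equation}\label{entries}
\E\prod_{t=1}^r[U^{n_t}]_{k_t,l_t}
=\sum_{\pi\in S_r}c_N(\pi)\prod_{t=1}^r\delta_{l_t,k_{\pi(t)}}.
\end{equation}
Let $\A_N(\pi)$ be the set of $(i_1,\dots,i_{r+1})\in[N]^{r+1}$ such that $i_{r+1}=i_1$ and
\begin{equation}\label{constraints}
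l_t=k_{\pi(t)}\ \text{ for all }t\in[r],
\qquad\text{where }(k_t,l_t)=\sigma_t(i_t,i_{t+1}).
\end{equation}
Expanding the trace and using (\ref{entries}), we obtain
\begin{equation}\label{expansion}
\E\circ\tr(X_1\cdots X_r)=\sum_{\pi\in S_r}K_N(\pi)\,W_N(\pi),
\end{equation}
where
\[
K_N(\pi)=N^{r-z(\pi)}c_N(\pi),
\qquad
W_N(\pi)=\frac{|\A_N(\pi)|}{N^{r+1-z(\pi)}}.
\]
The entry permutations affect only $W_N$.

\section{Preliminary results}

\subsection{Asymptotic behavior of $K_N(\pi)$}
For $n\neq0$, all moments of $|\Tr U^n|$ are bounded in $N$. This is well known from \cite{ds}, and it also follows at once from (F1). Indeed, let $n,p\ge1$ and $m=np$, and let $R$ permute the factors of $(\mathbb{C}^N)^{\otimes m}$ along $p$ cycles of length $n$. The unitary $Y=U^{\otimes m}R$ has trace $(\Tr U^n)^p$, so $\E|\Tr U^n|^{2p}$ is the trace of the linear map $T\mapsto\E(YTY^*)$. This map is a contraction for the Hilbert--Schmidt norm. Its values commute with every $V^{\otimes m}$, so its rank is at most $m!$. Hence
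\begin{equation}\label{traces}
\E|\Tr U^{\pm n}|^{2p}\le(np)!.
\end{equation}

\begin{lemma}\label{lemma:coeff}
For every $\pi\in S_r$ we have $K_N(\pi)=O(1)$. If $\pi$ is balanced and belongs to $NC(r)$, then $K_N(\pi)\to\kappa_\pi(u^{n_1},\dots,u^{n_r})$.
\end{lemma}

\begin{proof}
Given $\rho\in S_r$, put $l_t=k_{\rho(t)}$ in (\ref{entries}) and sum over $k_1,\dots,k_r$. The term indexed by $\pi$ gives $c_N(\pi)N^{r-d(\pi,\rho)}$, and each balanced cycle of $\rho$ gives a factor $\Tr I=N$ on the left. After division by $N^{z(\rho)}$,
\begin{equation}\label{system}
\E\prod_{\substack{C\text{ cycle of }\rho\\ n(C)\ne0}}\Tr U^{n(C)}
=\sum_{\pi\in S_r}N^{z(\pi)-z(\rho)-d(\pi,\rho)}\,K_N(\pi).
\end{equation}
The left side is bounded, by (\ref{traces}) and H\"older's inequality.

Merging two cycles lowers $z$ by $1$ if at least one of them is balanced, and raises $z$ by $0$ or $1$ otherwise. Thus a transposition changes $z$ by at most $1$, and no exponent of $N$ in (\ref{system}) is positive. If the exponent is zero and $\pi\ne\rho$, then $z(\pi)>z(\rho)$. So, when $S_r$ is listed by increasing $z$, the matrix of the system (\ref{system}) converges to a triangular matrix with ones on the diagonal. For large $N$ it therefore has a bounded inverse, which proves the first claim.

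Now let $\rho\in NC(r)$ be balanced, so that $z(\pi)-z(\rho)\le\#\pi-\#\rho$. By (F2), the exponent in (\ref{system}) is zero exactly when $\pi$ is balanced, $\pi\in NC(r)$ and $\pi\le\rho$. The left side of (\ref{system}) equals $1$, so
\[
\sum_{\substack{\pi\in NC(r)\text{ balanced}\\ \pi\le\rho}}K_N(\pi)
\ \longrightarrow\ 1\ =
\sum_{\substack{\pi\in NC(r)\text{ balanced}\\ \pi\le\rho}}\kappa_\pi(u^{n_1},\dots,u^{n_r}).
\]
The equality is (F3). There the cumulant of an unbalanced block vanishes, because $\lambda u$ has the same distribution as $u$ whenever $|\lambda|=1$. The second claim follows by induction on $\rho$ in the refinement order.
\end{proof}

\subsection{The permutations that contribute}
We count the elements of $\A_N(\pi)$ by choosing the \emph{steps} $(i_t,i_{t+1})$, $t\in[r]$, one at a time. Since $\sigma_t$ is a bijection, choosing step $t$ is the same as choosing $(k_t,l_t)$. Step $t$ shares the indices $i_t$, $i_{t+1}$, $k_t$, $l_t$ with its \emph{neighbors}, the steps $t-1$, $t+1$, $\pi^{-1}(t)$, $\pi(t)$ respectively.

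Take any ordering in which each step but the first comes after one of its neighbors. Any initial list with this property can be completed to such an ordering. Given the earlier steps,
\begin{itemize}
\item the first step has at most $N^2$ possible values;
\item each later step has at most $N$, as one of its four indices is known;
\item the last step $t$ chosen in a cycle of length at least $2$ has at most one, as both $k_t$ and $l_t$ are known.
\end{itemize}
If $\pi$ has $h$ cycles of length at least $2$, this \emph{basic count} gives
\begin{equation}\label{basic}
|\A_N(\pi)|\le N^{r+1-h}.
\end{equation}

\begin{lemma}\label{lemma:unbalanced}
If all $n_t$ are non-zero and $\pi$ is not balanced, then $W_N(\pi)\le1/N$.
\end{lemma}

\begin{proof}
Fixed points are unbalanced, so $z(\pi)\le h$. If $\pi$ has a fixed point $t$, start the ordering at $t$. Since $k_t=l_t$, the first step has $N$ values instead of $N^2$, which improves (\ref{basic}) by a factor $N$. If $\pi$ has no fixed point, then $z(\pi)<h$ and (\ref{basic}) suffices.
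\end{proof}

Call $\pi$ \emph{admissible} if it is balanced, belongs to $NC(r)$, and each of its cycles either carries only plain letters or is a pair $(s,t)$ with $X_t=X_s^*$.

\begin{lemma}\label{lemma:count}
Let $\pi$ be balanced and without fixed points. Then $W_N(\pi)=1$ if $\pi$ is admissible, and $W_N(\pi)\to0$ otherwise.
\end{lemma}

\begin{proof}
We use induction on $r$, for all words at once, zero exponents being allowed. For $r=0$ the empty permutation is admissible, $\A_N=[N]$ and $W_N=1$. Let $r>0$. If $(s,s+1)$ is a cycle of $\pi$, its two equations in (\ref{constraints}) read
\begin{equation}\label{pair}
\sigma_s(i_s,i_{s+1})=\top\sigma_{s+1}(i_{s+1},i_{s+2}).
\end{equation}
The word can be shortened in two situations, where $1\le s<r$.

\begin{enumerate}
\item[(R1)] \emph{The pair $(s,s+1)$ is a cycle of $\pi$, and $X_{s+1}=X_s^*$.} Then $\sigma_{s+1}=\top\sigma_s\top$, so (\ref{pair}) says exactly that $i_s=i_{s+2}$. Delete the two letters and their cycle.

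\item[(R2)] \emph{The letters $X_s,X_{s+1}$ are plain, $\pi(s)=s+1$, and their cycle has length at least $3$.} Then the equation $l_s=k_{s+1}$ holds automatically. Replace the two letters by $U^{n_s+n_{s+1}}$, and contract $s,s+1$ to one point of their cycle.
\end{enumerate}
In both situations $i_{s+1}$ is unconstrained, and the remaining equations are those of the shorter word. So $|\A_N(\pi)|$ is divided by $N$ while $r-z(\pi)$ drops by $1$, and $W_N$ is unchanged. The new permutation is balanced and has no fixed points, and it is admissible if and only if $\pi$ is. The induction hypothesis then gives the result.

Suppose that neither reduction applies. Then $\pi$ is not admissible. Indeed, a non-crossing partition has a block that is an interval, and in an admissible $\pi$ this block allows (R1) if it has two elements and (R2) if it has more. It remains to show that $W_N(\pi)\to0$. Since $z(\pi)=h$, it suffices to improve the basic count by a factor $o(1)$ for one ordering. Choose $s<t$ with $t\in\{\pi(s),\pi^{-1}(s)\}$ and with $t$ as small as possible.

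\smallskip
\emph{Case 1: $t>s+1$.} Begin the ordering with $s,t,t-1,\dots,s+1$. By minimality, $\pi(s+1)$ and $\pi^{-1}(s+1)$ are at least $t$. They are not both equal to $t$, because the cycle of $t$ contains $s$. So step $s+1$ is not the last of its cycle, and the basic count allows it $N$ values. But it is determined by the steps $s$ and $s+2$.

\smallskip
\emph{Case 2: $t=s+1$, and the cycle of $s$ has length at least $3$.} Begin with these two steps, in either order; the basic count allows $N$ values for the second. If one of the two letters is permuted, put its step second. One coordinate of that step and one coordinate of its image are then known, so (\ref{C1}) leaves $o(N)$ values. If both letters are plain, then $\pi(s+1)=s$, because (R2) does not apply. Hence $i_{s+2}=l_{s+1}=k_s=i_s$, and the second step is determined by the first.

\smallskip
\emph{Case 3: $t=s+1$, and $(s,s+1)$ is a cycle.} Begin with these two steps, to which the basic count allows $N^2$ values in all. We show that (\ref{pair}) has only $o(N^2)$ solutions. We have $n_{s+1}=-n_s$ because $\pi$ is balanced, and $X_{s+1}\ne X_s^*$ because (R1) does not apply. So the letters are not both plain.

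If exactly one is plain, then by (\ref{pair}) the index $i_{s+1}$ is a coordinate both of the step of the permuted letter and of its image. For each value of $i_{s+1}$, condition (\ref{C1}) leaves $o(N)$ values for that step, and that step determines the other.

If both are permuted, they come from $\tau_a$ and $\tau_b$ with $a\ne b$. According as $n_s>0$ or $n_s<0$, equation (\ref{pair}) becomes
\[
\tau_a(i_s,i_{s+1})=\tau_b(i_{s+2},i_{s+1})
\quad\text{or}\quad
\tau_a(i_{s+1},i_s)=\tau_b(i_{s+1},i_{s+2}).
\]
Each of these has $o(N^2)$ solutions, by (\ref{C2}).
\end{proof}

\section{Main result}

\begin{theorem}[Popa {\cite[Theorem 4.3]{popa}}]\label{main}
For $a\in[P]$, let $(\tau_{a,N})_N$ be a sequence of permutations of $[N]^2$ satisfying \eqref{C1}, and suppose that \eqref{C2} holds whenever $a\ne b$. Then, for every positive integer $M$, the family
\[
\big\{(U_N^n)^{\tau_{a,N}}:\ n\in[M],\ a\in[P]\big\}
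\]
is asymptotically free circular of variance $1$ and asymptotically $*$-free from $U_N$, with respect to $\E\circ\tr$.
\end{theorem}

\begin{proof}
Take circular elements $c_{n,a}$ of variance $1$ such that $u$ and all the $c_{n,a}$ are $*$-free. Let $X_1\cdots X_r$ be a word in $U$, the matrices $(U^n)^{\tau_a}$ and their adjoints, and let $x_1\cdots x_r$ be the same word in $u$, the elements $c_{n,a}$ and their adjoints. All $n_t$ are non-zero, so a balanced permutation has no fixed points. Applying Lemmata \ref{lemma:coeff}, \ref{lemma:unbalanced} and \ref{lemma:count} to (\ref{expansion}) gives
\begin{equation}\label{limit}
\lim_{N\to\infty}\E\circ\tr(X_1\cdots X_r)
=\sum_{\pi\text{ admissible}}\kappa_\pi(u^{n_1},\dots,u^{n_r}).
\end{equation}

By (F3), $\varphi(x_1\cdots x_r)=\sum_{\pi\in NC(r)}\kappa_\pi(x_1,\dots,x_r)$. In this sum, a block that carries only plain letters contributes the cumulant of the corresponding $u^{n_t}$, which vanishes unless the block is balanced. By freeness and circularity, any other block contributes zero unless it is a pair $(s,t)$ with $X_t=X_s^*$, and then it contributes $1=\kappa_2(u^{n_s},u^{n_t})$. Therefore $\varphi(x_1\cdots x_r)$ equals the right side of (\ref{limit}).
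\end{proof}

\section{Particular cases}

For completeness we recover the two basic applications in \cite[Section 5]{popa}. Each involves a single sequence of permutations, so only (\ref{C1}) has to be checked.

\subsection{Partial transposes}
Let $N=bd$ and identify $[N]$ with $[b]\times[d]$. The partial transpose is
\[
\Gamma_{b,d}\big((\alpha_1,\beta_1),(\alpha_2,\beta_2)\big)
=\big((\alpha_1,\beta_2),(\alpha_2,\beta_1)\big).
\]
Prescribing one coordinate of the argument and one coordinate of the image fixes three of $\alpha_1,\beta_1,\alpha_2,\beta_2$. So the left side of (\ref{C1}) is at most $4\max(b,d)$, which is $o(N)$ when $b$ and $d$ both tend to infinity.

\begin{corollary}
As $b,d\to\infty$, the matrices $(U_{bd}^n)^{\Gamma_{b,d}}$, $n\in[M]$, are asymptotically free circular and free from $U_{bd}$.
\end{corollary}

\subsection{Mixing map}
Let $N=d^2$ and identify $[N]$ with $[d]^2$. The mixing map is
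\[
\mu_d\big((\alpha_1,\beta_1),(\alpha_2,\beta_2)\big)
=\big((\alpha_1,\alpha_2),(\beta_1,\beta_2)\big).
\]
Again one coordinate of the argument and one of the image fix three of the four indices, so the left side of (\ref{C1}) is at most $4d=o(N)$. This gives Popa's answer to the question from \cite{mlz}.

\begin{corollary}
As $d\to\infty$, the matrices $(U_{d^2}^n)^{\mu_d}$, $n\in[M]$, are asymptotically free circular and free from $U_{d^2}$.
\end{corollary}

\end{document}
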